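\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\bt}{\mathbf t}
\newcommand{\dbar}{\bar\partial}
\newcommand{\hor}{\mathrm{hor}}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\CS}{CS}

\newtheorem{thm}{Theorem}
\newtheorem{Def}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Elliptic Localization for Manifolds with Boundary]
{Elliptic Localization for Manifolds with Boundary and the Kernel of the Witten Genus}
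\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a compact Lie group act on a manifold with boundary, with arbitrary
stabilizers in the interior. We prove that, under an equivariant string
condition, a smooth quotient of a zero locus in the boundary has vanishing
Witten genus. This applies in particular to zero loci in nonabelian
symplectic quotients. Conversely, away from the primes $2$ and $3$, every
string bordism class with vanishing Witten genus arises in this way.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

When a circle acts on $M$ and acts freely on $\partial M$, Kalkman's formula
\cite{Kal} expresses integrals over $\partial M/S^1$ as residues at the fixed
points. Metzler \cite{Met} carried the formula over to cohomology theories
with a residue map. In $K$-theory, inequalities on the weights make certain
residues vanish, and he obtained in this way a case of ``quantization commutes
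with reduction.'' He named elliptic cohomology and the group $SU(2)$ as
further cases to study. Here we treat the elliptic case for all compact Lie
groups. We find that under a string condition the singular orbits contribute
nothing, and that this property characterizes the Witten genus.

To state the results, fix $\tau$ in the upper half plane, and let $\sigma$ be
the Weierstrass sigma function of $\Lambda=\Z+\tau\Z$. For a real vector
bundle $V$ with Pontryagin roots $x_j$ put $\Phi(V)=\prod_j x_j/\sigma(x_j)$.
Up to a power of $2\pi i$, the Witten genus of a closed oriented manifold $X$
is the function of $\tau$ given by
\[
  \varphi(X)=\int_X\Phi(TX);
\]
see \cite{HBJ}. We call an oriented virtual bundle \emph{string} if it has a
spin structure with $\frac12p_1=0$ in integral cohomology.

\begin{Def}\label{def:gauged}
A \textbf{gauged null-bordism} consists of a compact Lie group $G$, a
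$G$-manifold $M$ with boundary, an equivariant real vector bundle $E\to M$,
and an invariant section $s$ of $E$ with compact zero set, such that:
\begin{enumerate}
\item $s|_{\partial M}$ is transverse to the zero section, and $G$ acts
      freely on its zero set $N$;
\item the virtual bundle $\cT=TM-E-\g$ is oriented and string on the Borel
      construction $M_G$.
\end{enumerate}
The closed manifold $X=N/G$ is then called a \textbf{gauged boundary}.
\end{Def}

The stable tangent bundle of $X$ is the restriction of $\cT$, so $X$ is
oriented and string. Nothing is assumed about stabilizers or transversality in
the interior of $M$. Thus $X$ bounds only the singular space $s^{-1}(0)/G$,
and its Pontryagin numbers need not vanish. For instance, every string
complete intersection in projective space is a gauged boundary, with $G=S^1$
and $M$ a disc.

Our main result, Theorem \ref{thm:main}, is that
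\[
  \varphi(X)=0\qquad\text{for every gauged boundary } X.
\]
Theorem \ref{thm:kernel} is a converse: a closed string manifold $X$ has zero
Witten genus if and only if some multiple $6^jX$ is string bordant to a gauged
boundary.

For the circle, the vanishing comes from applying Kalkman's formula at every
torsion point of $\C/\Lambda$, since the residues of an elliptic function sum
to zero. In higher rank the fixed points do not determine the characteristic
numbers of $X$. Indeed, replacing $(G,M)$ by $(G\times S^1,M\times S^1)$
removes them all and leaves $X$ unchanged. The formulas of \cite{JK,GK} need a
moment map, which we do not have. We use instead a residue map on a Dolbeault
complex over the abelian variety of commuting pairs in a maximal torus. The
main work is to construct a global cocycle in this complex from the string
condition.

The closest earlier vanishing theorems are that of Landweber and Stong for
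complete intersections (see \cite{HBJ}) and its extensions to products of
projective spaces \cite{CH}, toric varieties \cite{Xiao}, and other ambient
manifolds with symmetry \cite{Wie}. For gauged \emph{linear} sigma models,
Benini, Eager, Hori and Tachikawa \cite{BEHT} derived from the path integral a
residue formula that is independent of the chamber; see \cite{Ont,Liu} for
mathematical results in this direction. The point here is that $G$, $M$ and
$E$ are arbitrary. Theorem \ref{thm:kernel} is an analogue of Totaro's
characterization of the complex elliptic genus by flops \cite{Tot}, and its
proof uses a theorem of McTague \cite{McT}.

Several of the tools are borrowed. The passage to a maximal torus follows
Martin \cite{Mar}. Our complex is a Dolbeault version of Grojnowski's sheaf
\cite{Gro}, close to the de Rham model of \cite{BT}. The gluing problem is the
one solved for the circle by Bott and Taubes \cite{BoT} and by Ando and
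Basterra \cite{AB,Ando}. The relation between theta functions and the
Chern--Simons line is classical; see \cite{RSW,Fre} for the line.

Section \ref{sec:geometric} reduces the problem to a torus acting on an open
subset of a representation. Sections \ref{sec:local} and \ref{sec:residue}
define the complex and its residue map. Section \ref{sec:sigma} constructs the
cocycle, and Section \ref{sec:formula} deduces the vanishing theorem. Section
\ref{sec:appl} treats symplectic quotients and the converse. We do not treat
the torsion-valued refinements of the Witten genus, and we leave open whether
the factor $6^j$ can be removed.

\section{A Geometric Construction}
\label{sec:geometric}

We simplify a gauged null-bordism in two steps.

\begin{proposition}\label{prop:torus}
If $X$ is a gauged boundary, there is a gauged null-bordism whose group is a
torus and whose boundary $X'$ satisfies $\varphi(X')=d\,\varphi(X)$ for some
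integer $d\ne0$.
\end{proposition}
\begin{proof}
Embed $G$ in a unitary group $G'$ and replace $M$ by $G'\times_GM$. This
changes none of $M_G$, $\cT$ and $X$, so we may assume that $G$ is connected.
Let $T$ be a maximal torus. Since $T$ acts freely on $N$, there is a
$T$-equivariant map $s':M\to\g/\ft$ whose restriction to $N$ is transverse to
$0$. Then $(T,M,E\oplus\g/\ft,s\oplus s')$ is a gauged null-bordism, with the
pullback of $\cT$ as its virtual bundle. Its boundary $X'$ is the zero set of
a transverse section of the vertical tangent bundle of $N/T\to X$. Hence
$X'\to X$ has degree $\pm\chi(G/T)\neq0$, and $TX'$ is stably the pullback of
$TX$.
\end{proof}

From here through Section \ref{sec:formula}, $T=\ft/L$ is a torus of rank $r$.
For a weight $w:L\to\Z$, let $\C_w$ be the line on which $\exp\zeta$ acts by
$e^{2\pi iw(\zeta)}$.

\begin{proposition}\label{prop:normal}
Let $X$ be the boundary of a gauged null-bordism with group $T$. Then there
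are
\begin{itemize}
\item a representation $Y=W\oplus\R^k$, where
      $W=\bigoplus_{j=1}^{n'}\C_{w_j}$, $n'\ge2$, all $w_j\ne0$, and
      $\sum w_j$ is divisible by $2$;
\item a bounded invariant open set $O\subset Y$;
\item an equivariant principal $\Spin(2n)$-bundle $Q$, $n\geq2$, with
      invariant connection, defined near the closure of $O$;
\item an invariant section $s$ of the associated vector bundle, which we again
      call $E$, and an invariant function $\chi$ on $O$;
\end{itemize}
with the following properties.
\begin{enumerate}
\item[(a)] $\frac12p_1(E)=\frac12p_1(W)$ in $H^4_T(O;\Z)$.
\item[(b)] The set $K=\{|s|\le1\}\cap\supp\chi\subset O$ is compact, and
      $K\cap\supp d\chi$ lies in the open set $C\subset O$ where $T$ acts
      freely.
\item[(c)] For a Thom form $\Th$ of $E/T\to C/T$ supported in the unit disc
      bundle,
      \[
        \int_{C/T}d\chi\;s^*\Th\;\Phi(W)\,\Phi(E)^{-1}=\pm\varphi(X).
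      \]
\end{enumerate}
\end{proposition}
\begin{proof}
Pull back $E$ and $s$ by a proper equivariant map $M\to M$ that collapses a
thin collar onto $\partial M$. They are then constant in the collar direction
on that collar. Let $\chi$ be a function of the collar coordinate that
vanishes near $\partial M$ and equals $1$ off a smaller collar.

Replace $M$ by a relatively compact invariant neighborhood, in its interior,
of the compact set $s^{-1}(0)\cap\supp\chi$. Embed this equivariantly in a
representation $Y$, with normal bundle $\nu$, and let $O\cong\nu$ be a tubular
neighborhood. Pull $\chi$ back to $O$, and replace $(E,s)$ by $E\oplus\nu$
with the sum of $s$ and the tautological section. This changes neither the
zero set nor $\cT$. By enlarging $Y$ we may assume that it has the stated form
and that $E$ has even rank $2n\ge4$.

Now $\cT=Y-E-\ft$ and $W$ is spin, so $E$ is oriented and spin over $O_T$, and
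(a) holds. A spin structure over $O_T$ is a double cover of the Borel
construction of the frame bundle, and so it comes from an equivariant double
cover $Q$. Shrink $O$ to a relatively compact invariant neighborhood of
$s^{-1}(0)\cap\supp\chi$ and multiply $s$ by a large constant. This gives (b).
Near $\supp d\chi$ the section $s$ is transverse, and its zero set modulo $T$
is the product of $X$ with an interval across which $\chi$ runs from $0$ to
$1$. This gives (c).
\end{proof}

\section{Localization on an Abelian Variety}
\label{sec:local}

We use the Cartan model \cite{BGV}, with differential
$d_\zeta=d-\iota_\zeta$ for $\zeta\in\ft_\C$. The sign of the generating
vector fields is chosen so that the equivariant Euler form of $\C_w$ is
$w(\zeta)$.

Let $V$ be an oriented Euclidean $T$-bundle of even rank with invariant
connection. We write $\Th(V)(\zeta)$ for its equivariant Mathai--Quillen form
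\cite{MQ}, pulled back to the open unit disc bundle by
$v\mapsto v/\sqrt{1-|v|^2}$ and extended by zero. It is polynomial in $\zeta$.
For a parallel invariant orthogonal splitting, there is an equality of forms
\begin{equation}\label{eq:thom}
  \Th(V'\oplus V'')|_{V'}=\Th(V')\,e(V''),
\end{equation}
where $e$ is the equivariant Euler form.

Write elements of $\ft_\C$, and likewise of $\C$ and $\C^n$, as
$a=a_1+\tau a_2$ with $a_1,a_2$ real. Let
\[
  A=\ft_\C/(L+\tau L).
\]
For $a\in A$, let $Y^a$, $W^a$ and $O^a$ be the sets fixed by both $\exp a_1$
and $\exp a_2$. Thus $W^a$ is the sum of the lines with $w_j(a)\in\Lambda$. If
$b=a+\delta$ is close to $a$, then $Y^b$ is the subspace of $Y^a$ on which the
vector fields $\delta_1,\delta_2$ vanish. For $z$ near $a$ put
\[
  e_a(z)=\prod_{w_j(a)\in\Lambda}w_j(z-a).
\]
For $b$ close to $a$, the ratio $e_a/e_b$ is holomorphic and nonzero near $b$.

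On a small neighborhood of $a$ we define a sheaf $\cC_a$. Its sections over
$U$ are the expressions $e_a^{-1}\alpha$, where $\alpha$ is a smooth
$T$-invariant complex form on $U\times Y^a$, of type $(0,*)$ along $U$, whose
support is proper over $U$. It is a $\Z/2$-graded complex under
\[
  D=\dbar+d-\iota_{z-a},
\]
which acts on the numerator $\alpha$. For $b$ close to $a$, restriction to
$Y^b$ is a chain map $\cC_a\to\cC_b$ near $b$, because $\iota_{b-a}=0$ on
$Y^b$.

These complexes glue to a complex of sheaves $\cE$ on $A$. A section of $\cE$
over $U$ is a family of germs $\alpha_a\in(\cC_a)_a$, $a\in U$, such that each
$\alpha_a$ has a representative restricting to $\alpha_b$ for all $b$ near
$a$. The stalk of $\cE$ at $a$ is that of $\cC_a$. The sheaf $\cE$ is a module
over the smooth functions on $A$, so it is fine.

Fix a compactly supported top form $\upsilon$ on $\R^k$ of integral $1$. By
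\eqref{eq:thom}, the germs
\[
  \bt_a=e_a^{-1}\,\Th(W^a)(z-a)\;\upsilon
\]
form a global cocycle $\bt$ of $\cE$. Define
$\pi_a(e_a^{-1}\alpha)=\int_{Y^a}\alpha$. This is a chain map from $\cC_a$ to
the Dolbeault complex $\Omega^{0,*}$.

\begin{lemma}\label{lem:thom}
The maps $\pi_a$ and $\beta\mapsto\beta\,\bt_a$ are inverse homotopy
equivalences between the complexes of sheaves $\cC_a$ and $\Omega^{0,*}$.
\end{lemma}
\begin{proof}
We have $\pi_a(\beta\,\bt_a)=\beta$. For the other composite, take the product
of a form $\alpha$ on the first factor of $Y^a\times Y^a$ with
$\Th(W^a)\upsilon$ on the second. Pull it back by the rotations of
$Y^a\times Y^a$ through the angles $t\in[0,\pi/2]$, and integrate over $t$ and
over the second factor. The rotations form a proper equivariant homotopy, and
the Thom form is holomorphic in $z$. So Stokes' theorem shows that this
operator is, up to sign, a homotopy for $D$ between the identity and the
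composite. It acts pointwise in $z$, so it is a map of sheaves.
\end{proof}

\begin{proposition}\label{prop:global}
Multiplication by $\bt$ is an isomorphism from $H^{0,*}(A)$ to the cohomology
of the complex $\cE(A)$ of global sections.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:thom}, the cone of $\Omega^{0,*}\to\cE$ is an exact periodic
complex of fine sheaves. Its sheaves of cycles $\mathcal Z^j$ satisfy
$H^1(A,\mathcal Z^j)\cong H^{1+p}(A,\mathcal Z^{j-p})$ for all $p\geq 0$, and
the right side vanishes for large $p$. So the cone is exact on global
sections.
\end{proof}

\section{The Residue Map}
\label{sec:residue}

Choose a basis of $L$, giving coordinates $z_1,\dots,z_r$ on $\ft_\C$, and put
$dz=dz_1\cdots dz_r$. In this section only, subscripts on $z$ refer to these
coordinates.

\begin{Def}
The \textbf{residue} of a global cocycle $\alpha$ of $\cE$ is
$\rho(\alpha)=\int_Adz\,\beta$, where $\beta$ is any $\dbar$-closed form such
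that $\beta\,\bt$ is cohomologous to $\alpha$.
\end{Def}

By Proposition \ref{prop:global}, $\rho$ is well defined and vanishes on
coboundaries. We now compute it on cocycles supported in the free locus $C$.

Let $\theta=(\theta_1,\dots,\theta_r)$ be a connection form on $C\to C/T$,
with curvature $\Omega$. The Cartan map
$\beta\mapsto\beta(\Omega)_{\hor}$ is multiplicative. It takes equivariant
Chern--Weil and Mathai--Quillen forms to the corresponding forms of the
quotient bundles \cite{BGV}.

\begin{proposition}\label{prop:free}
Let $\beta(z)$, for $z$ near $0$, be a holomorphic family of invariant forms
supported in a fixed compact subset of $C$, with $d_z\beta(z)=0$. Let
$\gamma(z)$ be any smooth family of invariant $1$-forms on $C$. Then the germs
\[
  \alpha_0=e_0^{-1}\beta\,e^{D\gamma},\qquad \alpha_a=0\quad(a\ne0)
\]
form a global cocycle $\alpha$, and
\[
  \rho(\alpha)=\pm(2\pi i)^r\int_{C/T}\beta(\Omega)_{\hor}.
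\]
\end{proposition}
\begin{proof}
The germs are compatible because $Y^b\cap C=\emptyset$ for $b\neq0$. Let
$\psi$ be a function on $\C$ with small compact support, equal to $1$ near
$0$, and put
\[
  \Pi=\prod_{j=1}^r\Bigl(\psi(z_j)+\dbar\psi(z_j)\,
       \frac{\theta_j}{\Omega_j-z_j}\Bigr).
\]
Since $D\theta_j=\Omega_j-z_j$, we have $D\Pi=0$. Also $\Pi=1$ near $z=0$. So
$\Pi\alpha_0$ is a compactly supported cocycle of $\cC_0$, and the global
section of $\cE$ that it defines is $\alpha$. By Lemma \ref{lem:thom} it
differs from $\pi_0(\Pi\alpha_0)\,\bt_0$ by the coboundary of a compactly
supported section. Hence
\[
  \rho(\alpha)=\int dz\int_C\Pi\,\beta\,e^{D\gamma}.
\]
Since $e^{D\gamma}-1=D\bigl(\gamma\int_0^1e^{tD\gamma}dt\bigr)$, Stokes'
theorem lets us drop the factor $e^{D\gamma}$. Then only the term of $\Pi$
containing all the $d\bar z_j$ contributes. Cauchy's formula in each variable
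gives $\pm(2\pi i)^r\int_C\theta_1\cdots\theta_r\,\beta(\Omega)$, as claimed.
\end{proof}

\section{The Sigma Cocycle}
\label{sec:sigma}

We now extend the integrand in Proposition \ref{prop:normal}(c) from a germ at
$0$ to all of $A$.

\subsection{Translates of the sigma function}
Let $\eta:\C\to\C$ be the $\R$-linear extension of the quasi-period map, and
put $\epsilon(m+m'\tau)=(-1)^{m+m'+mm'}$. Recall that for $\lambda\in\Lambda$
and $u,v\in\C$,
\[
 \sigma(x+\lambda)=\epsilon(\lambda)e^{\eta(\lambda)(x+\lambda/2)}\sigma(x),
 \qquad \eta(u)v-\eta(v)u=2\pi i\,[u,v],
\]
where $[u,v]=u_1v_2-u_2v_1$. For $\ell\in\C$ define
\[
  \sigma_\ell(x)=\sigma(\ell+x)\,e^{-\eta(\ell)(x+\ell/2)}.
\]
Substitution gives
\begin{align}
 \sigma_{-\ell}(-x)&=-\sigma_\ell(x),\label{eq:odd}\\
 \sigma_{\ell+\lambda}(x)&=\epsilon(\lambda)\,e^{\pi i[\lambda,\ell]}\,
     \sigma_\ell(x),\label{eq:period}\\
 \sigma_\ell(u+x)&=e^{\pi i[u,\ell]}\,e^{\eta(u)(x+u/2)}\,
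     \sigma_{\ell+u}(x).\label{eq:shift}
\end{align}
Write $\sigma_\ell(x)=c(\ell)f_\ell(x)$ if $\ell\notin\Lambda$, and
$\sigma_\ell(x)=c(\ell)\,x f_\ell(x)$ if $\ell\in\Lambda$, with $f_\ell(0)=1$
in both cases. Then $f_\ell$ depends only on $\ell$ modulo $\Lambda$, and
$f_{-\ell}(-x)=f_\ell(x)$. For vectors $\ell=(\ell^1,\dots,\ell^n)$ we put
$c(\ell)=\prod c(\ell^j)$ and $[u,\ell]=\sum[u^j,\ell^j]$. We also write
$w(a)=(w_1(a),\dots,w_{n'}(a))$.

Over $O^a$ the bundle $E\otimes\C$ splits into parallel subbundles $E_\ell$,
$\ell\in\C/\Lambda$, on which $\exp a_1$ and $\exp a_2$ act by
$e^{2\pi i\ell_1}$ and $e^{2\pi i\ell_2}$. Let $E^a\subset E|_{O^a}$ be the
fixed subbundle. Let $R_\ell(\zeta)$ be the equivariant curvature of $E_\ell$,
normalized so that its eigenvalues are the Chern roots, and set
\[
  F_a(\zeta)=\prod_{\ell\in\C/\Lambda}\det{}^{1/2}f_\ell(R_\ell(\zeta)).
\]
Since $O$ has compact closure, finitely many $\ell$ occur, and $F_a(\zeta)$ is
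defined on all of $O^a$ for small $\zeta$. It is holomorphic in $\zeta$ and
$d_\zeta$-closed.

Thus the forms $F_a$ are canonical. The constants $c(\ell)$ and the
orientation of $E^a$ are not, and we have to choose them coherently.

\subsection{Phases}
Identify the standard maximal torus of $\Spin(2n)$ with $\R^n/\Gamma$, where
$\Gamma\subset\Z^n$ consists of the vectors with even coordinate sum. Let
$a\in\ft_\C$ and $m\in O^a$, and put $g_i=\exp a_i$. A \emph{marking} is a
triple $(a,q,\ell)$ with $q\in Q_m$, $\ell\in\C^n$ and
\[
  g_i\,q=q\exp\ell_i\qquad(i=1,2).
\]
The frame $q$ splits $E_m$ into $n$ oriented planes. Those with
$\ell^j\in\Lambda$ span $E^a_m$ and give it an orientation $o_q$.

Suppose that the vector fields $\delta_1,\delta_2\in\ft$ vanish at $m$. We say
that the marking is \emph{adapted to $\delta$, with weights $u\in\C^n$}, if
$\exp(t\delta_i)\,q=q\exp(tu_i)$ for all real $t$. In that case
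$(a+t\delta,q,\ell+tu)$ is a marking for every $t$.

Adapted markings always exist. Indeed, the centralizer of a torus in
$\Spin(2n)$ is connected and has torsion-free fundamental group, and in such a
group any two commuting elements lie in a maximal torus \cite{Bor}.

Let $x_j(\zeta)$ be the equivariant Pontryagin roots of $E$, so that
\[
  p(\zeta)=\tfrac12\sum x_j(\zeta)^2-\tfrac12\sum w_j(\zeta)^2
\]
is the Chern--Weil form of $\frac12p_1(E)-\frac12p_1(W)$. By Proposition
\ref{prop:normal}(a),
\begin{equation}\label{eq:H}
  p(\zeta)=d_\zeta H(\zeta),\qquad H(\zeta)=H_3+H_1(\zeta),
\end{equation}
with $H_3$ an invariant $3$-form and $H_1$ an invariant $1$-form depending
linearly on $\zeta$. The next proposition uses the integral form of (a).

\begin{proposition}\label{prop:phase}
There is a function $\phi$ from markings to the unit circle such that:
\begin{enumerate}
\item[(i)] $\phi(0,q,0)=1$.
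\item[(ii)] The element
   $\phi(a,q,\ell)\,c(\ell)\,c(w(a))^{-1}\,o_q$ of the complexified
   orientation line of $E^a_m$ depends only on $m$ and on the image of $a$ in
   $A$. It is locally constant in $m\in O^a$.
\item[(iii)] If $(a,q,\ell)$ is adapted to $\delta$ with weights $u$, then
   \[
    \phi(a+\delta,q,\ell+u)
      =e^{\pi i([u,\ell]-[w(\delta),w(a)])}\,\phi(a,q,\ell).
   \]
\end{enumerate}
\end{proposition}
\begin{proof}
We obtain $\phi$ from a parallel section of a Chern--Simons line.

\emph{The line.} Let $S=\R^2/\Z^2$, with coordinates $y_1,y_2$. We recall the
following from \cite[\S2]{Fre}, for the class $\frac12p_1$. A spin bundle with
connection on $S$ has a Hermitian line, natural under isomorphisms, and each
trivialization of the bundle gives a unit vector in it. A connection over
$S\times[0,1]$ gives an isometry between the lines at the two ends. In a
trivialization this is multiplication by $\exp(2\pi i\int\CS)$, where $\CS$ is
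the Chern--Simons form. For a connection over $S\times S^1$, the resulting
automorphism is the exponentiated Chern--Simons invariant.

A change of trivialization $g:S\to\Spin(2n)$ changes the unit vector by the
factor $\exp(\pm\pi i\int_S\langle\omega\wedge dg\,g^{-1}\rangle)$ times the
Wess--Zumino factor of $g$. Here $\omega$ is the connection form, and
$\langle\,,\rangle$ restricts to the dot product on $\R^n$. The Wess--Zumino
factor is $1$ if $g$ factors through a circle.

For $a\in A$ and $m\in O^a$, the pair $(g_1,g_2)$ defines a flat bundle
$\R^2\times_{\Z^2}Q_m$ on $S$. A marking trivializes it by the section
$y\mapsto q\exp(y_1\ell_1+y_2\ell_2)$, and the connection form becomes
$\ell_1dy_1+\ell_2dy_2$. For such connections the Chern--Simons form is
$\frac12\langle\omega\wedge d\omega\rangle$. So, with a suitable orientation
of $S$, the coordinate of a vector in the line obeys three rules.
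\begin{enumerate}
\item[(R1)] It is unchanged by a constant change of trivialization.
\item[(R2)] Transport along the path of connections $\ell+tu$, $0\le t\le1$,
      multiplies it by $e^{\pi i[u,\ell]}$.
\item[(R3)] Replacing $\ell$ by $\ell+\lambda$, with $\lambda\in\Gamma$ or
      $\lambda\in\tau\Gamma$, multiplies it by $e^{-\pi i[\lambda,\ell]}$.
\end{enumerate}
The sign in the exponent of (R3) is the one compatible with (R2).

The same applies to $W$, with its standard frame and with $w(a)$ in place of
$\ell$. Let $\cL_{a,m}$ be the line of $E$ tensored with the dual of the line
of $W$.

\emph{Holonomy.} Consider paths of pairs $(a,m)$ made of segments of two
types.
\begin{enumerate}
\item[I.] The point $a$ is fixed and $m$ moves smoothly in $O^a$.
\item[II.] The point $m$ is fixed and $a$ moves along $a+t\delta$, where
      $\delta_1,\delta_2$ vanish at $m$.
\end{enumerate}
Parametrize such a path so that it is stationary near the junctions. Over
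$S\times[0,1]$ it determines the $T$-bundle
\[
  \cP=(\R^2\times[0,1]\times T)/\Z^2,
\]
where the $i$th generator of $\Z^2$ adds $1$ to $y_i$ and multiplies $g\in T$
by $g_i(t)^{-1}$. This bundle has the connection $dg+y_1\,da_1+y_2\,da_2$ and
the equivariant map $(y,t,g)\mapsto g\,m(t)$ to $O$. Pulling back $Q$ and
dividing by $T$, we get a spin bundle with connection on $S\times[0,1]$, and
similarly for $W$. This defines transport in $\cL$.

On a segment of type I, use a marking with $q(t)$ parallel. The connection
form is then $\ell_1dy_1+\ell_2dy_2$ with $\ell$ constant, so transport does
not change the coordinate. On a segment of type II, use an adapted marking and
put $\ell(t)=\ell+tu$. The connection form is
\[
  d\bigl(y_1\ell_1(t)+y_2\ell_2(t)\bigr)-(y_1u_1+y_2u_2)\,dt
   =\ell_1(t)\,dy_1+\ell_2(t)\,dy_2,
\]
so (R2) applies.

We claim that transport around every closed path is trivial. Let $ET$ be a
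highly connected finite-dimensional $T$-bundle with a connection that is
universal for $3$-manifolds \cite{NR}. On $O\times_TET$, the Cheeger--Simons
character of $\frac12p_1(E)-\frac12p_1(W)$ has zero characteristic class. It
is therefore given by integrating a $3$-form $H'$ whose differential is the
Chern--Weil form \cite{CS}. The difference between $H'$ and the image of $H$
under the Cartan map is closed. After adding a closed equivariant form to $H$
we may assume that this difference is exact. The holonomy around a closed path
is then
\[
  \exp\Bigl(2\pi i\int_{S\times S^1}
     \bigl(H_3+H_1(\Omega_\cP)\bigr)_{\hor}\Bigr),
\]
where $\Omega_\cP$ is the curvature of $\cP$. On a segment of type I,
$\Omega_\cP=0$ and the map $\cP\to O$ has rank at most one on horizontal
vectors. On a segment of type II, that map kills all horizontal vectors. So
the integrand is identically zero, which proves the claim.

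Consequently there is a unit section of $\cL$ that is parallel along all our
paths. A path stays over one component of $O$, and by (R1) the unit vectors
given by the markings $(0,q,0)$ form a parallel section over $\{0\}\times O$.
So we may choose our section to agree with them there. Let $\phi(a,q,\ell)$ be
its coordinate. Then (i) and (iii) hold.

\emph{Independence of the marking.} Two markings at the same point determine
two maximal tori in the identity component $Z$ of the centralizer of $g_1,g_2$
in $\mathrm{Aut}(Q_m)$. These tori are conjugate in $Z$. So the markings are
related by moves of three kinds.

First, we may replace $q$ by $hq$ with $h\in Z$. This does not change $o_q$,
since $Z$ is connected. The automorphism $h$ acts on the line through the
Chern--Simons invariant of a flat mapping torus. That invariant is constant
along a path from $h$ to $1$ in $Z$, so $h$ acts trivially and $\phi$ is
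unchanged.

Second, we may change $q$ by an element of the normalizer of the standard
torus. This permutes the planes and reverses an even number of them, changing
the signs of the corresponding $\ell^j$. By \eqref{eq:odd}, each reversal
changes the sign of exactly one of $c(\ell)$ and $o_q$. By (R1), $\phi$ is
unchanged.

Third, we may add to $\ell$ an element $\lambda$ of $\Gamma$ or of
$\tau\Gamma$. Then $\prod\epsilon(\lambda^j)=1$, and the factors in
\eqref{eq:period} and (R3) cancel. The same computation for $W$ handles a
change of $a$ by an element of $L$ or $\tau L$, since $\sum w_j$ is even.

This proves the first assertion of (ii). The second follows by transport along
segments of type I.
\end{proof}

\subsection{Gluing}
For $\zeta\in\ft_\C$ put $\eta\zeta=\eta(1)\zeta_1+\eta(\tau)\zeta_2$. The
section $s$ takes values in $E^a$ over $O^a$. For $\zeta=z-a$ small, define a
form on $O^a$ by
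\begin{equation}\label{eq:Sigma}
  \Sigma_a=\phi(a,q,\ell)\;
   \frac{c(\ell)\,F_a(\zeta)\;s^*\Th(E^a)(\zeta)}
        {\prod_j\sigma_{w_j(a)}(w_j(\zeta))}\;
   e^{-DH_1(\eta\zeta)},
\end{equation}
where $E^a$ is oriented by $o_q$. The denominator equals
$c(w(a))\,e_a\prod f_{w_j(a)}(w_j(\zeta))$. So Proposition
\ref{prop:phase}(ii) shows that $\Sigma_a$ depends only on the point $a\in A$,
that $e_a\Sigma_a$ is smooth, and that $D\Sigma_a=0$.

\begin{proposition}\label{prop:glue}
For $b$ close to $a$, the restriction of $\Sigma_a$ to $O^b$ agrees with
$\Sigma_b$ near $z=b$.
\end{proposition}
\begin{proof}
Write $b=a+\delta$ and $\zeta'=z-b$. At a point of $O^b$ choose a marking
$(a,q,\ell)$ adapted to $\delta$, with weights $u$. Since $O$ has compact
closure, $u$ is uniformly small when $\delta$ is small. Hence
$\ell^j+u^j\in\Lambda$ if and only if $\ell^j\in\Lambda$ and $u^j=0$.

Over $O^b$, the elements $g_1,g_2,\delta_1,\delta_2$ act on $E$ by parallel
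endomorphisms that commute with the equivariant curvature. We can therefore
compute with Chern roots $x_j=x_j(\zeta')$, and $x_j(\zeta)=u^j+x_j$.

The numerator of the fraction in \eqref{eq:Sigma} is
$\prod_j\sigma_{\ell^j}(u^j+x_j)$, with the Euler form of $E^a$ replaced by
$s^*\Th(E^a)$. By \eqref{eq:thom}, over $O^b$ this is the same product with
the Euler form of $E^b$ replaced by $s^*\Th(E^b)$. Now apply \eqref{eq:shift}
to the numerator and to the denominator. The resulting factor
$e^{\pi i([u,\ell]-[w(\delta),w(a)])}$ turns $\phi(a,q,\ell)$ into
$\phi(b,q,\ell+u)$, by Proposition \ref{prop:phase}(iii). Thus
\[
  \Sigma_a|_{O^b}=\Sigma_b\,\exp\bigl(\Delta-DH_1(\eta\delta)\bigr),
\]
where
\[
  \Delta=\sum_j\eta(u^j)\,x_j(\zeta'+\delta/2)
        -\sum_j\eta(w_j(\delta))\,w_j(\zeta'+\delta/2).
\]
The numbers $\eta(u^j)$ and $\eta(w_j(\delta))$ are the weights of
$\eta\delta$. So $\Delta$ is the derivative of $p$ in the direction
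$\eta\delta$ at the point $\zeta''=\zeta'+\delta/2$. Differentiating
\eqref{eq:H} gives
\[
  \Delta=d_{\zeta''}H_1(\eta\delta)-\iota_{\eta\delta}H(\zeta'').
\]
On $O^b$ both $\iota_\delta$ and $\iota_{\eta\delta}$ vanish, and
$H_1(\eta\delta)$ does not depend on $z$. Hence $\Delta=DH_1(\eta\delta)$.
\end{proof}

\section{The Localization Formula}
\label{sec:formula}

\begin{thm}\label{thm:main}
Let $G$ be a compact Lie group, $M$ a $G$-manifold with boundary, and $s$ an
invariant section of an equivariant real vector bundle $E$, with compact zero
set. Suppose that $s|_{\partial M}$ is transverse to the zero section and that
$G$ acts freely on its zero set $N$. If $TM-E-\g$ is string on $M_G$, then the
Witten genus of $X=N/G$ vanishes.
\end{thm}
\begin{proof}
By Proposition \ref{prop:torus} we may assume that $G$ is a torus, and we take
the data of Proposition \ref{prop:normal}. The forms $\chi\Sigma_a$ are
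supported in the compact set $K$, so they extend by zero to $Y^a$. By
Proposition \ref{prop:glue} they define a global section $\chi\Sigma$ of
$\cE$.

Its coboundary has germs $d\chi\,\Sigma_a$. These are supported in $C$, so
they vanish for $a\ne0$. By Proposition \ref{prop:phase}(i), the germ at $0$
is $e_0^{-1}\beta\,e^{-DH_1(\eta z)}$, where
\[
  \beta(z)=d\chi\;s^*\Th(E)(z)\;
    \prod_j\frac{\sigma(x_j(z))}{x_j(z)}\;
    \prod_j\frac{w_j(z)}{\sigma(w_j(z))}.
\]
Propositions \ref{prop:free} and \ref{prop:normal}(c) now give
\[
  0=\rho\bigl(D(\chi\Sigma)\bigr)
   =\pm(2\pi i)^r\int_{C/T}\beta(\Omega)_{\hor}
   =\pm(2\pi i)^r\varphi(X).
\]
This holds for every $\tau$.
\end{proof}

\section{First Applications}
\label{sec:appl}

\subsection{Reduction}
Theorem \ref{thm:main}, applied to a cylinder, shows that under the string
condition the Witten genus of a smooth quotient $s^{-1}(0)/G$ is unchanged by
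any homotopy of $s$ with compact zero set, whatever singular orbits it
crosses. Moving the level of a moment map gives the following.

\begin{thm}\label{thm:reduction}
Let a compact connected group $G$ act on a manifold $P$ without boundary, and
let $\mu:P\to\g^*$ be an equivariant map, for example a moment map. Suppose
that $0$ is a regular value, that $G$ acts freely on $\mu^{-1}(0)$, and that
$\mu^{-1}([0,\infty)\,\xi)$ is compact for some nonzero $\xi\in\g^*$. Let $V$
be an equivariant real vector bundle such that $TP-V-2\g$ is string on $P_G$.
Then the zero set $X$ of any transverse section of the induced bundle on
$\mu^{-1}(0)/G$ has vanishing Witten genus.
\end{thm}
\begin{proof}
Extend the section to an invariant section $v$ of $V$ over $P$. Let $T$ be a
maximal torus fixing $\xi$. Choose a $T$-equivariant map $s':P\to\g/\ft$ that
is transverse to $0$ on $\{\mu=0,\ v=0\}$. On $M=P\times[0,\infty)$ take
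\[
  E=\g^*\oplus V\oplus\g/\ft,\qquad
  s(m,y)=\bigl(\mu(m)-y\xi,\ v(m),\ s'(m)\bigr).
\]
This is a gauged null-bordism with group $T$. As in Proposition
\ref{prop:torus}, the Witten genus of its boundary is
$\pm\chi(G/T)\,\varphi(X)$.
\end{proof}

For the circle acting on a vector space by scalars, this is the theorem of
Landweber and Stong. The compactness hypothesis is automatic when $P$ is
compact and $G$ is nontrivial. So the theorem applies to the smooth reductions
of any compact Hamiltonian $G$-manifold, with no condition on its fixed
points.

\subsection{The Kernel of the Witten Genus}
We show that Cayley plane bundles are, up to a factor, gauged boundaries in
the setting of Kalkman and Metzler. The construction is a geometric form of
the three-term identity for $\sigma$.

\begin{proposition}\label{prop:cayley}
Let $R\to B$ be a principal $F_4$-bundle over a closed manifold, and suppose
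that the Cayley plane bundle $J=R/\Spin(9)$ is string. Then there is a gauged
null-bordism, with $G=S^1$ and $M$ compact, whose boundary has the same
Pontryagin numbers as $1152\,J$.
\end{proposition}
\begin{proof}
Let $T\subset\Spin(9)$ be a maximal torus and let $B'=R/T$. We use the same
symbol for a weight, its line bundle and its first Chern class. The long roots
of $F_4$ give a real representation $\fd$ of $T$. The short roots give three
real representations of dimension $8$. The first, $V_1$, has weights
$\pm t_1,\dots,\pm t_4$. The others, $V_2$ and $V_3$, have the weights
$\frac12(\pm t_1\pm t_2\pm t_3\pm t_4)$ with an even and an odd number of
minus signs respectively. On $B'$ we have
\[
  TB'=TB\oplus\fd\oplus V_1\oplus V_2\oplus V_3,\qquad
  TJ=TB\oplus V_2\oplus V_3 .
\]
Put $a_j=-t_j$ for $j=1,2,3$, and
\[
 b_1=0,\qquad b_2=\tfrac12(-t_1-t_2-t_3+t_4),\qquad
 b_3=\tfrac12(-t_1-t_2-t_3-t_4).
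\]
Then $\sum a_j=\sum b_i$. With indices taken modulo $3$, the weights of $V_i$
are, up to sign,
\begin{equation}\label{eq:octet}
  b_i-a_1,\quad b_i-a_2,\quad b_i-a_3,\quad b_{i+1}-b_{i+2}.
\end{equation}

Let $u$ be the standard weight of $G=S^1$. Let $M$ be the unit disc bundle of
$\bigoplus_i(u-b_i)$ over $B'$, and let
\[
  E=\fd\oplus\bigoplus_j(u-a_j)\oplus\bigoplus_i(b_{i+1}-b_{i+2}).
\]
Up to trivial summands, $\cT-TJ$ is associated with the virtual representation
\[
  V_1+\sum_i(u-b_i)-\sum_j(u-a_j)-\sum_i(b_{i+1}-b_{i+2})
\]
of $T\times S^1$. Its sum of weights and its sum of squares of weights are
independent of $u$, since $\sum a_j=\sum b_i$. At $u=b_1$ it is trivial as a
real virtual representation, by \eqref{eq:octet}. So it is spin with $p_1=0$,
and it is string because $B(T\times S^1)$ has torsion-free cohomology. Hence
$\cT$ is string. The circle acts freely on $\partial M$, so we can choose an
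invariant section of $E$ that is transverse there. Let $X$ be the resulting
gauged boundary.

The quotient $\partial M/S^1$ is a $\CP^2$-bundle over $B'$. Integration over
its fiber sends a class $h(u)$ to
$\sum_ih(b_i)/\prod_{i'\ne i}(b_i-b_{i'})$. At $u=b_i$ the bundle $\cT$
becomes $TB+V_{i+1}+V_{i+2}$ stably, again by \eqref{eq:octet}. So for any
polynomial $f$ in the Pontryagin classes,
\[
  \int_Xf(TX)=\pm\sum_{i=1}^3\int_{B'}e(\fd)\,(b_{i+1}-b_{i+2})
     \prod_j(b_i-a_j)\;f(TB+V_{i+1}+V_{i+2}),
\]
with a sign independent of $f$.

The reflection in the short root $b_i-b_{i'}$ interchanges $b_i-a_j$ with
$b_{i'}-a_j$, and fixes $b_{i''}-a_j$ for the remaining index $i''$. So the
Weyl group of $F_4$ has an element of order $3$ that sends $b_i-a_j$ to
$b_{i+1}-a_j$ for all $i,j$. It acts on $B'$ over $B$. Having odd order, it
preserves the orientation and the class $e(\fd)$. The three summands are
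therefore equal.

In the first summand, the factor in front of $f(TJ)$ is, up to sign, the Euler
class of the vertical tangent bundle of $B'\to J$. The fiber $\Spin(9)/T$ has
Euler characteristic $384$. Hence $\int_Xf(TX)=\pm1152\int_Jf(TJ)$. We reverse
the orientation of $\cT$ if necessary.
\end{proof}

We need two facts about the string bordism ring. First, after inverting $6$ it
is torsion-free \cite{Gia}, so that its elements are then determined by their
Pontryagin numbers. Second, after inverting $6$ the kernel of the Witten genus
is generated, as an ideal, by string manifolds that are Cayley plane bundles.
This is the main theorem of \cite{McT}, where the generators are constructed
as pullbacks of $B\Spin(9)\to BF_4$.

\begin{thm}\label{thm:kernel}
For a closed manifold $X$ with a string structure, the following are
equivalent.
\begin{enumerate}
\item The Witten genus of $X$ is zero.
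\item For some $j\ge0$, $6^jX$ is string bordant to a gauged boundary.
\item For some $j\ge0$, $6^jX$ is string bordant to a gauged boundary with
      $G=S^1$ and $M$ compact.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm:main}. Assume
(1). String Cayley plane bundles with structure group $F_4$ are closed under
disjoint union, reversal of orientation, and products with string manifolds.
So by the second fact, some multiple $6^iX$ is string bordant to such a bundle
$J$. Let $X'$ be the gauged boundary given by Proposition \ref{prop:cayley},
with any string structure. By the first fact, $[X']-1152\,[J]$ is killed by a
power of $6$. Since $1152=2^7\cdot3^2$, a disjoint union of copies of $X'$ is
string bordant to $6^jX$ for large $j$.
\end{proof}

In particular, a rational linear combination of Pontryagin numbers vanishes on
all gauged boundaries of a given dimension if and only if it agrees, on string
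manifolds of that dimension, with a linear combination of the coefficients in
the $q$-expansion of the Witten genus.

\end{document}
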